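\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lessapprox}
\newcommand{\den}{\operatorname{denom}}
\newcommand{\ord}{\operatorname{ord}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\E{\mathcal{E}}
\def\Si{\mathfrak{S}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{On the van der Corput exponent of the shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On GRH, there is a non-negative cosine polynomial with frequencies $p-1$, $p\leq N$ prime, which equals $1$ at the origin and has constant term $\ll N^{-8/45+\eps}$. Without GRH we obtain $N^{-1/6+\eps}$.
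\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Introduction}

Write $\delta(N)$ for the greatest density of a subset of $\{1,\dots,N\}$ in which no difference is one less than a prime. Write $\gamma(N)$ for the infimum of $a_0$ over the real polynomials
\[ T(\theta)=a_0+\sum_{p\leq N}a_{p-1}\cos(2\pi(p-1)\theta)\]
with $T\geq0$ and $T(0)=1$. Since $\delta(N)\leq2\gamma(N)$ \cite[Proposition 2.1]{green}, a bound for $\gamma$ is the stronger kind of statement.

S\'ark\"ozy \cite{sar} proved that $\delta(N)\to0$. Kamae and Mend\`es France \cite{kmf} proved that $\gamma(N)\to0$, which is the \emph{van der Corput property}, and Slijep\v{c}evi\'c \cite{sli} obtained $\gamma(N)\leq(\log N)^{-1+o(1)}$. Green \cite{green} showed that $\gamma(N)\ll N^{-c}$, and hence $\delta(N)\ll N^{-c}$, for some $c>0$. Thorner and Zaman \cite{tz} made his argument explicit, with $c=10^{-18}$. Under the Generalised Riemann Hypothesis (GRH), Green obtained every $c<\frac1{12}$; see the introduction to \cite{green}, and \cite{gn} for another approach.

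Our main result more than doubles the last exponent.

\begin{theorem}\label{main}
Assume GRH for Dirichlet $L$-functions. Then for every $\eps>0$ we have $\gamma(N)\ll_\eps N^{-8/45+\eps}$.
\end{theorem}

A proof of GRH has very recently been announced; see \cite{liu}. Granting it, Theorem \ref{main} is unconditional. The next result is independent of that announcement.

\begin{theorem}\label{second}
For every $\eps>0$ we have $\gamma(N)\ll_\eps N^{-1/6+\eps}$. In particular, if $A\subset\{1,\dots,N\}$ has no difference $p-1$, then $|A|\ll_\eps N^{5/6+\eps}$.
\end{theorem}

In place of GRH, Theorem \ref{second} uses two deep results.
\begin{itemize}
\item[(Z)] No Dirichlet $L$-function vanishes in $\Re s>\frac78$. This is Theorem 1.1 of the preprint \cite{oai}.
\item[(W)] $L(\frac12+it,\chi)\ll_\eps(q(1+|t|))^{1/6+\eps}$ for primitive $\chi$ modulo $q$. This is due to Petrow and Young \cite[Theorem 1.1]{py}.
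\end{itemize}

Along the way we show that $\delta(N)\ll_\eps N^{-1/5+\eps}$ on GRH. We have not tried to optimise this, our concern being with $\gamma$. We do not expect $\frac8{45}$ to be sharp. Square-root cancellation in the exponential sums below would suggest the exponent $\frac12$, and we fall well short of that.

\emph{Notation.} Fix a small $\eps>0$ and let $N$ be large. We write $A\la B$, or $A=\tilde O(B)$, if $|A|\ll_\eps N^{C\eps}B$ with $C$ absolute. It suffices to prove the theorems in this form. We write $n\sim K$ for $K<n\leq2K$, and $g\mid q^\infty$ if every prime factor of $g$ divides $q$. For $q\leq N^{O(1)}$ there are $N^{o(1)}$ such $g\leq N^{O(1)}$. This fact and the divisor bound are used without comment. As in \cite{green}, $\Lambda'$ is the von Mangoldt function restricted to primes, $c_q$ is the Ramanujan sum, and $\den$ is the reduced denominator. A divisor $d$ of $n$ is \emph{unitary} if $(d,n/d)=1$. A \emph{bump} is a smooth function supported in a fixed compact subset of $(0,\infty)$, each of whose derivatives is bounded by a power of $\log N$. We fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The \emph{height} of $\theta\in\R/\Z$ is
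\[ h(\theta):=\min_{q\geq1}\big(q+N\Vert q\theta\Vert\big).\]
By Dirichlet's theorem, $h(\theta)\ll N^{1/2}$.

\section{Positive measures}

For a measure $\mu$ on $\R/\Z$, put $\hat\mu(n):=\int e(n\theta)\,d\mu(\theta)$. Call a probability measure \emph{admissible} if $\hat\mu(p-1)=0$ for all $p\leq N$. We use the well-known dual form of the problem (see \cite[Chapter 2]{ten}).

\begin{lemma}\label{dual}
If $\mu(\{0\})<\delta<1$ for every admissible $\mu$, then $\gamma(N)\leq\delta$.
\end{lemma}
\begin{proof}
As $\mu$ ranges over the probability measures with $\mu(\{0\})\geq\delta$, the vectors $(\Re\hat\mu(p-1))_{p\leq N}$ form a compact convex set. It misses the origin, as one sees by symmetrising $\mu$. Hence some linear combination $P$ of the functions $\cos(2\pi(p-1)\theta)$ satisfies $\delta P(0)+(1-\delta)P(\theta)>0$ for all $\theta$. Take $T=\delta+(1-\delta)P/P(0)$.
\end{proof}

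We measure the concentration of $\mu$ by the \emph{energies}
\[ \E_r(\mu):=(\mu\times\mu)\{\Vert r(\theta-\theta')\Vert\leq r/N\},\qquad \E:=\E_1.\]

\begin{lemma}\label{energy}
Let $\mu$ be a positive measure of mass at most $1$ and let $r\leq D\leq N^{1/5}$. If $\sigma$ is a complex measure with $|\sigma|\leq\mu$, then the sum of $|\hat\sigma|^2$ over any progression of step $r$ and diameter $O(N)$ is $\ll N\E_r(\mu)/r$. Moreover
\[ \sum_{r\leq D}\E_r(\mu)/r\la\E(\mu)+D/N.\]
\end{lemma}
\begin{proof}
For the first claim, majorise the progression by a function with compactly supported Fourier transform and apply Poisson summation. In the other direction, the Fej\'er kernel gives $N\E_r(\mu)/r\ll\sum_{|x|\leq N,\,r\mid x}|\hat\mu(x)|^2$. Sum this over $r$, separate $x=0$, and use the first claim with step $1$.
\end{proof}

\section{Sketch of the argument and plan of the paper}

Following Green \cite{green}, we multiply the primes by a weight $W$, built from residue classes to moduli $r\leq D$, which makes the real part of their exponential sum essentially positive on the major arcs. To prove $\gamma(N)\la1/D$ it remains to save a factor $D$ on the minor arcs.

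By Lemma \ref{dual}, we need this saving only on average with respect to an admissible measure $\mu$. We keep the average inside the Cauchy--Schwarz inequality when estimating bilinear sums. This leads to a lattice point problem, which we split according to the rank of the set of solutions, as Maynard \cite{may} does for primes with restricted digits. The resulting bound improves as the energy of $\mu$ decreases. With only the trivial information about the energy it gives the exponent $\frac16$, at which point products of three numbers of size $N^{1/3}$ leave both the Type I and the Type II range.

To go further we show that admissible measures have energy $\la N^{-1/5}$. The function $|\hat\mu(x-1)|^2$ vanishes on the primes. It is therefore small on average over the products $p_1p_2$ with $p_1\asymp N^{1/5}$, because these have almost the same Fourier transform as the primes. Being non-negative, it stays small when we insert $W$. We have thus exchanged the primes for a single bilinear sum of the best possible shape. This is a transference argument in the spirit of \cite{roth}.

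Part \ref{two} constructs the weight and proves the estimates, and Part \ref{three} deduces the theorems. Frequencies sharing a small denominator need separate treatment, which is given in Section \ref{clusters}.

\part{Preliminaries to the main argument}\label{two}

\section{The weight}

Let $1\leq D\leq N^{1/5}$. Our weight is a variant of Green's $\Lambda_Q(n-1)H_Q(n)$. We truncate the whole expansion once, as is done for cubes in \cite{flmmr}, and we include prime powers. Put $m_p:=1-\frac1p+\frac3{p-1}\in(1,4)$, $u_{p,0}:=1$ and
\[ u_{p,k}(n):=\frac1{m_p}\Big(\frac{3c_{p^k}(n)}{\phi(p^k)}-1_{k=1}\frac{c_p(n-1)}p\Big)\qquad(k\geq1).\]
Since $1_{p^j\mid n}=p^{-j}\sum_{k\leq j}c_{p^k}(n)$, we have in $L^1(\Z_p)$
\begin{equation}\label{local} m_p\sum_{k\geq0}u_{p,k}(n)=1-1_{p\mid n-1}+3\ord_p(n).\end{equation}
Define
\[ w_r(x):=1_{(x,r)=1}\prod_{p^k\Vert r}u_{p,k}(x-1),\qquad W:=\sum_{r\leq D}w_r.\]
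Thus $w_r$ is real and has period $r$. From $|c_q(n)|\leq(q,n)$ we get
\begin{equation}\label{wsize} \sum_{b\bmod r}|w_r(b)|\la1,\qquad W(x)\la1\quad(3\leq x\ll N).\end{equation}
For rational $\xi$, let $\Si_D(\xi)$ be the mean of $W(x)e(\xi(x-1))$ over the reduced classes $x$ modulo a common period of all its terms.

\begin{lemma}\label{sing}
If $\den(\xi)=q\leq N$, then $\Si_D(\xi)\la1$ and $\Si_D(\xi)=\Si(\xi)+\tilde O(1/D)$, where $\Si(\xi)$ is real and $\Si(\xi)\geq4^{-\omega(q)}/q$.
\end{lemma}
\begin{proof}
The contribution of $w_r$ is $\prod_ps_p(\ord_pr)$. Here $s_p(k)$ is the mean of $u_{p,k}(n)e(\xi_pn)$ over $n\in\Z_p$ with $p\nmid n+1$, and $\xi_p$ is the $p$-part of $\xi$, with denominator $p^j$ say. The condition on $n$ has period $p$, so $s_p(k)=0$ unless $k=j$ or $\{j,k\}=\{0,1\}$. If $j\geq1$ the surviving terms are $O(p^{-j})$. If $j=0$ then $s_p(0)=1$ and $s_p(1)=-u_{p,1}(-1)/(p-1)\ll p^{-2}$. Hence only $r=gl$ with $g\mid q$ and $(l,q)=1$ contribute, each by at most $C^{\omega(ql)}/(ql^2)$. This gives the first claim, and shows that the terms $r>D$ total $\tilde O(1/D)$.

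The complete sum is $\Si(\xi)=\prod_p\sum_ks_p(k)$. By \eqref{local}, its factor at an odd prime is
\[ \frac p{(p-1)m_p}\int_{\Z_p}\big(1-1_{p\mid n+1}-1_{p\mid n-1}+3\ord_p(n)\big)e(\xi_pn)\,dn,\]
and at $p=2$ one indicator is omitted. This is real. It is at least $1$ when $j=0$, and at least $(3/\phi(p^j)-2/p^j)/m_p\geq p^{-j}/4$ when $j\geq1$.
\end{proof}

Fix a nonzero smooth even $U$, supported in $[-1,1]$, with $U,\hat U\geq0$. Put $v_0(x):=\int_0^NU(x/X)\,dX/X$. Then $xv_0'(x)=-U(x/N)$ and
\[ \int_0^\infty v_0(x)\cos(2\pi\beta x)\,dx=\frac12\int_0^N\hat U(\beta X)\,dX\gg\frac N{1+N|\beta|}.\]
The function $v(x):=v_0(x)(1-\psi(x/N^{4/5}))$ is a sum of $O(\log N)$ terms $V(x/X)$, with $V$ a bump and $N^{4/5}\leq X\leq N$. Write $\hat v(\beta):=\int_0^\infty v(x)e(\beta x)\,dx$. By Lemma \ref{sing},
\begin{equation}\label{positive} \Re\big(\Si_D(\xi)\hat v(\beta)\big)\geq\frac{N^{1-\eps}}{\den(\xi)(1+N|\beta|)}-\tilde O(N/D).\end{equation}
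The sums we shall study are
\[ S_G(\theta):=\sum_xG(x)W(x)v(x)e(\theta(x-1)).\]

\section{A decomposition of the von Mangoldt function}

We need pieces which factor flexibly, and to which GRH can still be applied.

\begin{definition}
An arithmetic function $G$, of size $N^{o(1)}$ on $[1,N^{O(1)}]$, is \emph{regular} if
\begin{equation}\label{regular} \sum_xG(gx)\chi(x)x^{it}V(x/Y)\ll_\eta(N(1+|t|))^\eta\Big(Y^{1/2}+\frac{1_{\chi=\chi_0}Y}{(1+|t|)^2}\Big)\end{equation}
for every $\eta>0$, bump $V$, real $t$, character $\chi$ modulo $q$ and $g\mid q^\infty$, where $q,g,Y\leq N^{O(1)}$.
\end{definition}

On GRH the functions $1$, $\Lambda$, $\Lambda'$, $\Pi:=\Lambda/\log$ and the M\"obius function are regular, by the usual contour shift. Regularity survives smooth cutoffs. It survives a twist by $x^{iu}$, at the cost of a power of $1+|u|$. It also survives Dirichlet convolution. Indeed, for $(x,q)=1$ we have
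\[ (G_1*G_2)(gx)=\sum_{g_1g_2=g}\sum_{x_1x_2=x}G_1(g_1x_1)G_2(g_2x_2),\]
and we may localise $x_1,x_2$ by bumps and separate them by Mellin inversion.

By a \emph{combination} of functions we mean an integral against a complex measure of total variation $\la1$.

\begin{proposition}\label{decomp}
Fix $\lambda\in[\frac13,\frac12]$. Then $\Lambda v$ is a combination of functions of the following two kinds, in which $N^{4/5}\leq X\leq N$ and all coefficients are $\la1$.
\begin{enumerate}
\item $V(x/X)\sum_{mn=x}a_mV_1(n/Y)$, where $V,V_1$ are bumps and $Y\geq X^\lambda$.
\item A function $G$, supported on $x\asymp X$ and regular on GRH, which comes with \emph{parts} $\alpha_1,\dots,\alpha_k\in(0,\lambda]$ of sum $1$. For each $I\subset\{1,\dots,k\}$, $G$ is a combination of convolutions of sequences $(a_m)_{m\sim M}$ and $(b_n)_{n\sim K}$, where
\[ MK\asymp X,\qquad K=X^{\alpha_I}N^{O(\eps)},\qquad\alpha_I:=\sum_{i\in I}\alpha_i.\]
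If $b_n\neq0$, each unitary divisor of $n$ is $X^{\alpha_{I'}}N^{O(\eps)}$ for some $I'\subset I$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Heath-Brown's identity \cite{hb} of order $3$ to $\Lambda(x)V(x/X)$, with a smooth truncation of the M\"obius function, and localise the variables. We get $V(x/X)$ times convolutions of at most six functions $f_i(n)V_i(n/X_i)$. Here $f_i$ is $1$ or the M\"obius function, and $X_i\ll X^{1/3}$ in the second case. A term which is not of the first kind has all its variables at most $z:=CX^\lambda$.

Write $\exp_*$ for the exponential with respect to Dirichlet convolution. On $[1,z]$ we have $f_i=\exp_*(\pm\Pi\psi(\cdot/z))$. By Mellin inversion of the $V_i$, our term is an integral, against a rapidly decreasing function of $(t_i)$, of
\[ V(x/X)\exp_*(\Gamma)(x),\qquad \Gamma(n):=\Pi(n)\psi(n/z)\sum_i\pm n^{it_i}.\]
Put $\Gamma_0(n):=\Gamma(n)\psi(n/N^\eps)$, and split $\Gamma-\Gamma_0$ smoothly into dyadic blocks. Expanding $\exp_*(\Gamma-\Gamma_0)$ gives $\la1$ functions
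\[ G(x)=V(x/X)\big(\exp_*(\Gamma_0)*\Gamma_1*\dots*\Gamma_l\big)(x),\qquad l\ll1/\eps,\]
where $\Gamma_j$ is supported on prime powers of size $P_j\in[N^\eps,z]$. Now $\exp_*(\Gamma_0)$ is the convolution of the functions $f_i(n)n^{it_i}$ with the exponential of
\[ -\Pi(n)(1-\psi(n/N^\eps))\sum_i\pm n^{it_i},\]
and only $O(1/\eps)$ terms of this exponential matter. So on GRH $G$ is regular, once a power of $1+\sum|t_i|$ has been absorbed into the measure.

For the parts, take the numbers $\log P_j/\log X$, and divide what remains of the total $1$ into \emph{fine} parts of size at most $\eps$. An adjustment by $o(1)$ puts all parts in $(0,\lambda]$ with sum $1$. Given $I$, assign $\Gamma_j$ to $b$ if $j\in I$ and to $a$ otherwise. Let the fine parts in $I$ have sum $s$, and put $Z:=X^sN^{-\eps}$. If $Z<1$, assign $\exp_*(\Gamma_0)$ to $a$. Otherwise, only its values above $Z$ are relevant, and with $E_u:=\exp_*(u\Gamma_0)$ we have
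\[ 1_{>Z}E_1=\int_0^1\Big(1_{>Z}\cdot\big((1_{\leq Z}E_u)*\Gamma_0\big)\Big)*E_{1-u}\,du.\]
This follows by differentiating $(1_{\leq Z}E_u)*E_{1-u}$ in $u$. The first factor is supported on $(Z,2N^\eps Z]$; assign it to $b$, and assign $E_{1-u}$ to $a$. Finally split $m,n$ dyadically and remove $V(mn/X)$ by Mellin inversion.

A unitary divisor of $n_0\prod n_j$, where the $n_j$ are prime powers, is the product of some of the $n_j$ and a divisor of $n_0$. This gives the last assertion.
\end{proof}

\section{Type I and Type II estimates}

This section does not use GRH. We use repeatedly that if the points of a lattice in a symmetric convex body span the space, then their number is $\ll$ the volume of the body divided by the covolume of the lattice.

\subsection{Type I sums}

\begin{lemma}\label{typeI}
For $1\leq L\leq N$ we have
\begin{equation}\label{minsum} \sum_{y\leq L}\frac N{y+N\Vert y\theta\Vert}\la L+\frac N{h(\theta)}.\end{equation}
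If $G$ is of the first kind in Proposition \ref{decomp}, then
\[ \sum_xG(x)W(x)e(\theta x)\la DN^{1-\lambda}+N/h(\theta).\]
\end{lemma}
\begin{proof}
The pairs $(y,k)$ with $1\leq y\leq L$ and $y+N|y\theta-k|\leq Y$ number $\ll Y/h(\theta)$ if they are all proportional, and $\ll LY/N$ otherwise. Summing dyadically over $Y$ gives \eqref{minsum}. For the second claim fix $m$, $r$ and $x$ modulo $r$. Then $x$ runs through a progression of step $y=[m,r]\ll DN^{1-\lambda}$, and the sum is $\la N/(y+N\Vert y\theta\Vert)$. Apply \eqref{wsize} and \eqref{minsum}.
\end{proof}

\subsection{Type II sums}

\begin{definition}
Let $1\leq q\leq Q$, with $q$ an integer, and let $c\in\Z/r\Z$. The set
\[ \mathcal C(q,c,Q):=\{\theta:|qr^2\theta-c'|\leq Qr^2/N\text{ for some }c'\equiv c\ (\mathrm{mod}\ r)\}\]
is called an \emph{$r$-cluster of size $Q$}. Let $h_r(\theta,\theta')$ be the least size of an $r$-cluster containing $\theta$ and $\theta'$, and put
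\[ J_r(\mu):=\iint\frac{d\mu(\theta)\,d\mu(\theta')}{h_r(\theta,\theta')}.\]
\end{definition}

Note that $h_1(\theta,\theta')\geq h(\theta)/2$. For every $q\geq1$ we have
\begin{align}
h_1(\theta,\theta')&\leq q+N\Vert q\theta\Vert+N\Vert q\theta'\Vert,\label{h1}\\
h_r(\theta,\theta')&\leq q+\tfrac Nr\Vert qr(\theta-\theta')\Vert+\tfrac N{r^2}\Vert qr^2\theta\Vert.\label{hr}
\end{align}

\begin{lemma}\label{lattice}
Consider the integer solutions of $|n|\leq K$, $|l|\leq K'$, $|n\xi-l\xi'-k|\leq\delta$. One of the following holds.
\begin{itemize}
\item[(a)] All the pairs $(n,l)$ are proportional.
\item[(b)] There are $\ll\delta KK'$ solutions.
\item[(c)] Case \textup{(a)} fails, and all solutions satisfy $na-la'=kq$, where $(q,a,a')=1$ and $1\leq q\ll KK'$. Their number is
\[ \ll\frac{\delta KK'}{q\delta+K|q\xi-a|+K'|q\xi'-a'|}.\]
\end{itemize}
\end{lemma}
\begin{proof}
If the solutions span $\R^3$ we have (b). If not, and (a) fails, they span a plane of the stated form. The pairs $(n,l)$ then lie in a lattice of index $q$, and satisfy $|n(\xi-a/q)-l(\xi'-a'/q)|\leq\delta$. Estimating the area of this region gives (c).
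\end{proof}

\begin{proposition}\label{typeII}
Let $G$ be the convolution of $(a_m)_{m\sim M}$ and $(b_n)_{n\sim K}$, where $a_m,b_n\la1$, $K\geq3$, $M\geq D^2$ and $MK\ll N$. Let $H_0,H_1\geq1$, and suppose that when $b_n\neq0$ each unitary divisor of $n$ is at most $H_0$ or at least $H_1$. Let $\mu$ be a positive measure of mass at most $1$.
\begin{enumerate}
\item Suppose that $r\leq\min(D,K)$ and $(c,r)=1$. Then the integral $B$ of $|\sum_{x\equiv c\,(r)}G(x)e(\theta x)|$ with respect to $\mu$ satisfies
\[ r^2B^2\la(r+H_0)MN\E_r(\mu)+\frac{rM^2K}{H_1}+rKN+N^2J_r(\mu).\]
\item The integral $B$ of $|\sum_xG(x)W(x)e(\theta x)|$ with respect to $\mu$ satisfies
\[ B^2\la H_0MN\E(\mu)+\frac{M^2K}{H_1}+D^2KN+(DN)^{4/3}+N^2J_1(\mu).\]
\end{enumerate}
\end{proposition}
\begin{proof}
We remove the absolute value by replacing $e(\theta x)$ with $f(x)=\hat\sigma(x)$, where $|\sigma|=\mu$. Call a pair $n,n'$ in the support of $b$ \emph{close} if, for each of the two, its largest divisor coprime to the other is at most $H_0$. These divisors are unitary. So if the pair is not close then $\max(n,n')/(n,n')\geq H_1$, and a line through the origin contains $\ll K/H_1$ such pairs.

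(1) By Cauchy--Schwarz,
\[ B^2\la M\sum_{n\equiv n'\,(r)}\Big|\sum_{m\sim M,\ mn\equiv c\,(r)}f(mn)\overline{f(mn')}\Big|.\]
Each $n$ coprime to $r$ is close to $\la1+H_0/r$ of the $n'\equiv n$. By Lemma \ref{energy}, close pairs give the first term of the bound. For the other pairs, the inner sum is
\[ \ll\iint\sum_\delta\delta^{-1}1_{\Vert r(n\theta-n'\theta')\Vert\leq\delta}\,d\mu(\theta)\,d\mu(\theta'),\]
with $\delta\in[r/M,1]$ dyadic. Write $n=n'+rl$ and apply Lemma \ref{lattice} to $(n',l)$, with $\xi=r(\theta-\theta')$ and $\xi'=-r^2\theta$. By \eqref{hr}, the number of pairs divided by $\delta$ is
\[ \ll\frac{MK}{rH_1}+\frac{K^2}r+\frac{NK}{r^2h_r(\theta,\theta')},\]
the three terms corresponding to the three cases. This proves (1).

(2) This time we keep $W(mn)W(mn')$ in the sum over $m$. Close pairs give the first term, by \eqref{wsize} and Lemma \ref{energy}. For the other pairs, expand both copies of $W$ into reduced residue classes. Two classes, modulo $r$ and $r'$, confine $m$ to at most one class modulo $d=[r,r']$. By \eqref{wsize} it is therefore enough to show, for fixed $\theta,\theta'$, $L\leq D^2$ and $L/M\leq\delta\leq1$, that
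\begin{multline}\label{count}
\frac1\delta\sum_{d\sim L}\#\{(n,n')\text{ not close}:\Vert d(n\theta-n'\theta')\Vert\leq\delta\}\\
\la\frac{MK}{H_1}+LK^2+KN^{1/3}L^{2/3}+\frac{KN}{h_1(\theta,\theta')}.
\end{multline}

Apply Lemma \ref{lattice} for each $d$, with $\xi=d\theta$ and $\xi'=d\theta'$. Cases (a) and (b) give the first two terms. In case (c), put $Z:=KL/\delta\ll N$, $y:=qd$ and
\[ P_d:=\big(y,\ Z(y\theta-a),\ Z(y\theta'-a')\big).\]
As $(y,a,a')$ ranges over $\Z^3$, such vectors form a lattice $\mathcal L$ of covolume $Z^2$. The contribution of $d$ to \eqref{count} is $\ll KZ/|P_d|$, and each vector arises from $\la1$ values of $d$. It suffices to treat those $d$ with $|P_d|\sim Y$, where $Y\leq N^{O(1)}$. We distinguish three cases according to the dimension spanned by the $P_d$.

\emph{Dimension $1$.} By \eqref{h1}, the primitive vector on this line has length $\gg Zh_1(\theta,\theta')/N$. The total is $\la KN/h_1(\theta,\theta')$.

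\emph{Dimension $3$.} There are $\la\min(L,Y^3/Z^2)\leq L^{2/3}YZ^{-2/3}$ values of $d$. The total is $\la KN^{1/3}L^{2/3}$.

\emph{Dimension $2$.} All the triples $(y,a,a')$ satisfy one primitive relation $n_1a-n_1'a'=k_1y$, and $(n_1,n_1')\neq(0,0)$. Equivalently, each $P_d$ is orthogonal to
\[ \mathbf u_1:=\big(Z(n_1\theta-n_1'\theta'-k_1),-n_1,n_1'\big).\]
The vector $\mathbf u_1/Z$ is primitive in the dual of $\mathcal L$. So $\mathcal L\cap\mathbf u_1^\perp$ has covolume $Z|\mathbf u_1|$, and the total is $\la KY/|\mathbf u_1|$. It remains to show that $Y\ll LK|\mathbf u_1|$.

Fix one $d$. Since (a) fails, there is a solution $(n,n',k)$ with $nn_1'-n'n_1\neq0$. This determinant is a multiple of $q$, because both pairs lie in the lattice $na\equiv n'a'$ (mod $q$). Moreover $P_d$ is orthogonal to
\[ \mathbf u:=\big(Z(n\theta-n'\theta'-k/d),-n,n'\big),\]
and $|\mathbf u|\ll K$. Thus $P_d$ is proportional to $\mathbf u\times\mathbf u_1$, whose first coordinate is at least $q$ in modulus. Hence $|P_d|\leq(y/q)|\mathbf u||\mathbf u_1|\ll LK|\mathbf u_1|$, as required.
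\end{proof}

\section{Clusters}\label{clusters}

To apply Proposition \ref{typeII} we need $J_r(\mu)\la D^{-2}$. We arrange this by removing some clusters, and then estimate their contribution using regularity.

\begin{lemma}\label{remove}
Let $\mu$ be a positive measure of mass at most $1$, let $r\leq D$, and put $R:=1+D^4r^2/N$. One may remove $r$-clusters, each of size at most $D^2$ and of total size at most $D^2R$, so that the restriction $\mu^{(r)}$ of $\mu$ to the remaining set has $J_r(\mu^{(r)})\la D^{-2}$.
\end{lemma}
\begin{proof}
While some cluster of size $Q\leq D^2$ has remaining mass greater than $Q/(D^2R)$, remove it. This process stops, and the total size removed is at most $D^2R$. It suffices to show that for $Q\leq D^2$ the remaining pairs with $h_r(\theta,\theta')\leq Q$ have mass $\la Q/D^2$.

For such a pair there are $q\leq Q$ and $c\equiv c'$ (mod $r$) with $|qr^2\theta-c|,|qr^2\theta'-c'|\leq Qr^2/N$. Let $j$ and $j'$ be the largest divisors of $(q,c)$ and $(q,c')$ which are coprime to $r$. By symmetry and dyadic decomposition we may suppose that $j\leq2H$ and $j'\geq H$, for some fixed $H\geq1$.

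Fix $\theta$. If the possible vectors $(q,c)$ span the plane, there are $\ll Q^2r^2/N\leq R$ of them. Otherwise each is $jg$ times a fixed primitive vector, with $g\mid r^\infty$, so there are $\la H$. Given $q$, $c$ and $j'\mid q$, the point $\theta'$ lies in $\mathcal C(q/j',c/j',Q/j')$, which has remaining mass at most $Q/(HD^2R)$. The total is $\la(R+H)Q/(HD^2R)\ll Q/D^2$.
\end{proof}

\begin{lemma}\label{onecluster}
Let $G$ be regular and supported on $x\asymp X$, where $X\leq N$. Let $r\leq D$ and $(b,r)=1$. If $\mu$ is a positive measure on an $r$-cluster of size $Q\ll N^{1/2}$, then
\[ \int\Big|\sum_{x\equiv b\,(r)}G(x)e(\theta x)\Big|\,d\mu\la\big(NQ\E_r(\mu)\big)^{1/2}+\int\sum_{y\leq Qr^2,\ r\mid y}\frac{N\,d\mu(\theta)}{y+N\Vert y\theta\Vert}.\]
\end{lemma}
\begin{proof}
Let the cluster be $\mathcal C(q,c,Q)$, and put $k:=qr^2$ and $T:=Q/q$. Write each of its points as $\xi+\beta$, with $\xi\in\frac ck+\frac1{qr}\Z$ and $|\beta|\leq T/N$. For some $\sigma$ with $|\sigma|=\mu$, the left side is $\sum_xG(x)\Phi(x,x)$, where
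\[ \Phi(u,s):=1_{u\equiv b\,(r)}V(s/X)\int e(\xi u+\beta s)\,d\sigma\qquad(u\in\Z/k\Z,\ s>0)\]
and $V(\cdot/X)=1$ on the support of $G$. By orthogonality in $u$, and a majorant in $s$ as in Lemma \ref{energy},
\begin{equation}\label{phi2} \frac1k\sum_u\int|\Phi(u,s)|^2\,ds\ll\frac Nr\E_r(\mu).\end{equation}

Write $x=gx'$, where $g\mid k^\infty$ and $(x',k)=1$. We may fix $g$, and suppose that $(g,r)=1$. For units $u$ modulo $k$, expand
\[ \Phi(gu,gs)=\sum_{\chi\bmod k}\int A(\chi,t)\chi(u)s^{it}\,dt.\]
By Parseval and \eqref{phi2}, $\sum_\chi\int|A|^2\la gN\E_r(\mu)/(rX)$. The range $|t|>TN^\eps$ is negligible. If $w\equiv1$ (mod $qr$) then
\[ \Phi(guw,s)=e\big(cb(w-1)/k\big)\Phi(gu,s).\]
So the characters which occur all agree on this subgroup, and there are at most $qr$ of them. By Cauchy--Schwarz, the first term in \eqref{regular} contributes
\[ \la(X/g)^{1/2}(qrT)^{1/2}\big(gN\E_r(\mu)/(rX)\big)^{1/2}=\big(NQ\E_r(\mu)\big)^{1/2}.\]

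The second term contributes $\la(X/g)\int|A(\chi_0,t)|(1+|t|)^{-2}dt$, which we bound for each $\theta$ separately. Put $y:=r\den(r\xi)\leq k$. Working one prime at a time, the mean of $1_{gu\equiv b\,(r)}e(\xi gu)$ over units $u$ has modulus at most
\[ \frac1{\phi(r)\phi(\den(gr\xi))}\la\frac gy.\]
By integration by parts, the Mellin transform of $V(s/X)e(\beta s)$ at $it$ is $\la\min(1,(1+|t|)/(1+X|\beta|))$. So $\theta$ contributes
\[ \la\frac X{y(1+X|\beta|)}\leq\frac N{y+N\Vert y\theta\Vert}.\qedhere\]
\end{proof}

\begin{corollary}\label{heavy}
Let $G$ be as in Lemma \ref{onecluster}. Let $\mu$ be a positive measure of mass at most $1$ on $\{h>D\}$, with $\E(\mu)\la\alpha$ and $\alpha\geq D/N$. Then
\[ \sum_{r\leq D}\max_{(b,r)=1}\int\Big|\sum_{x\equiv b\,(r)}G(x)e(\theta x)\Big|\,d(\mu-\mu^{(r)})\la D^2\big((N+D^6)\alpha\big)^{1/2}+\frac ND.\]
With $\mu^{(1)}$ in place of $\mu^{(r)}$, the term $D^6$ may be omitted.
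\end{corollary}
\begin{proof}
Split the removed measure into disjoint pieces, one on each removed cluster, noting that a $1$-cluster lies in an $r$-cluster of the same size. The energies of the pieces sum to at most $\E_r(\mu)$. By Cauchy--Schwarz, the first terms in Lemma \ref{onecluster} total $\la(ND^2R\E_r(\mu))^{1/2}$. Here $R\leq1+D^6/N$, and $R\leq2$ for $\mu^{(1)}$. By Lemma \ref{energy}, $\sum_{r\leq D}\E_r(\mu)^{1/2}\la D\alpha^{1/2}$. By \eqref{minsum}, the second terms total $\la D^4+N/D\ll N/D$.
\end{proof}

\part{The main argument}\label{three}

\section{Admissible measures have small energy}

Assume GRH in this section and the next. Put $K_0:=N^{1/5}$, fix a nonzero bump $V_0\geq0$ supported in $(1,2)$, and define
\[ \Lambda^\flat:=Z_0^{-1}\big(\Lambda'V_0(\cdot/K_0)\big)*\Lambda',\qquad Z_0:=\sum_n\frac{\Lambda'(n)V_0(n/K_0)}n\asymp1.\]
This function is regular, and it is our substitute for the primes.

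\begin{lemma}\label{major}
Let $G=\Lambda'$ or $\Lambda^\flat$. Suppose that $\theta=\xi+\beta$, where $\den(\xi)=q$ and $q(1+N|\beta|)\leq N^{1/5}$. Then
\[ S_G(\theta)=\Si_D(\xi)\hat v(\beta)+\tilde O(N^{4/5}).\]
\end{lemma}
\begin{proof}
Put $T:=1+N|\beta|$. On the support of $Gv$ every prime factor exceeds $N^{1/5}$, so we may expand $w_r(x)e(\xi(x-1))$ in characters modulo $qr$. By Parseval and \eqref{wsize}, the coefficients have $\ell^1$-norm $\la q^{1/2}$. The Mellin transform of $V(x/X)e(\beta x)$ has $L^1$-norm $\la T^{1/2}$. So by regularity the non-principal characters contribute $\la D(qTN)^{1/2}\leq N^{4/5}$.

The principal characters give $e(-\beta)\Si_D(\xi)\sum_xG(x)v(x)e(\beta x)$. Summing first over the large prime, we find that $\sum_{x\leq t}G(x)=t+\tilde O(N^{3/5})$ for $t\leq N$. Partial summation completes the proof.
\end{proof}

Combining this with \eqref{positive}, we see that for any probability measure $\mu$ and either choice of $G$,
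\begin{equation}\label{basic} N\mu\{\Vert\theta\Vert\leq1/N\}\la\Big|\int S_G\,d\mu\Big|+\int_{h>D}|S_G|\,d\mu+\frac ND.\end{equation}

\begin{lemma}\label{transfer}
For every $\theta$ we have
\[ \sum_x(\Lambda'(x)-\Lambda^\flat(x))v(x)e(\theta x)\la N^{4/5}.\]
\end{lemma}
\begin{proof}
If $h(\theta)\leq N^{1/5}$, use Lemma \ref{major} with $D=1$. Otherwise apply Lemma \ref{onecluster} to each function, with $r=1$, $Q=h(\theta)$ and a point mass at $\theta$. By \eqref{minsum}, the bound is $\la N^{3/4}+N/h(\theta)$.
\end{proof}

\begin{proposition}\label{delsarte}
Let $\nu$ be admissible, with $\hat\nu(n)\geq0$ for all $n$. Then $\nu\{\Vert\theta\Vert\leq1/N\}\la N^{-1/5}$.
\end{proposition}
\begin{proof}
Call this mass $\alpha$, and suppose that $\alpha\geq N^{-1/5}$. Since $0\leq\hat\nu\leq1$, the kernels used in Lemma \ref{energy} give
\[ \E(\nu)\ll\frac1N\sum_{|n|\leq N}\hat\nu(n)\ll\alpha.\]
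Take $D=N^{1/5}$. By Lemma \ref{transfer} and admissibility,
\[ \sum_x\Lambda^\flat(x)v(x)\hat\nu(x-1)\la N^{4/5}.\]
Every term is non-negative, so by \eqref{wsize} we may insert $W(x)$. That is, $\int S_{\Lambda^\flat}\,d\nu\la N^{4/5}$.

Let $\mu$ be the restriction of $\nu$ to $\{h>D\}$. By Corollary \ref{heavy},
\[ \int|S_{\Lambda^\flat}|\,d(\mu-\mu^{(1)})\la N^{9/10}\alpha^{1/2}.\]
For $\mu^{(1)}$, remove $v$ by Mellin inversion and apply Proposition \ref{typeII} (2), with $K=H_1=N^{1/5}$, $H_0=1$ and $N^{3/5}\ll M\ll N^{4/5}$. The first term there is $\ll N^{9/5}\alpha$, and each of the others is $\la N^{8/5}$. So \eqref{basic} gives $N\alpha\la N^{9/10}\alpha^{1/2}$, which is the claim.
\end{proof}

\begin{corollary}\label{small}
Every admissible $\mu$ has $\E(\mu)\la N^{-1/5}$.
\end{corollary}
\begin{proof}
Apply the proposition to the measure with $\hat\nu=|\hat\mu|^2$.
\end{proof}

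\emph{Remark.} If $A$ has no difference $p-1$, we may instead take $d\nu=|A|^{-1}|\sum_{a\in A}e(a\theta)|^2d\theta$. This gives $\delta(N)\la N^{-1/5}$.

\section{Proof of Theorem \ref{main}}

Take $D=N^{8/45}$. For an admissible measure, the first integral in \eqref{basic} vanishes when $G=\Lambda'$. By Lemma \ref{dual} and Corollary \ref{small}, it is enough to prove that
\begin{equation}\label{goal} \int|S_{\Lambda'}|\,d\mu\la N^{37/45}\end{equation}
whenever $\mu$ is a positive measure of mass at most $1$ on $\{h>D\}$ with $\E(\mu)\la N^{-9/45}$.

Replace $\Lambda'$ by $\Lambda$, at a cost of $\tilde O(N^{1/2})$, and apply Proposition \ref{decomp} with $\lambda=\frac{16}{45}$. Functions of the first kind are acceptable by Lemma \ref{typeI}. Let $G$ be of the second kind. Multiply its parts by $45$ and apply Lemma \ref{comb}. There are two cases. In both, we factor $G$ with $K=X^{\kappa/45}$, and we suppress factors $N^{O(\eps)}$ in $K$, $H_0$ and $H_1$.

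\emph{Case 1: a single part $\kappa$ lies in $[8,13]$.} By Corollary \ref{heavy}, the measure $\mu-\mu^{(1)}$ contributes $\la N^{34/45}+N^{37/45}$. For $\mu^{(1)}$ use Proposition \ref{typeII} (2), with $H_0=1$ and $H_1=K$. Since $X\leq N$, its five terms are $\la N^{e/45}$, where $e$ is respectively
\[ 81-\kappa,\qquad90-2\kappa,\qquad61+\kappa,\qquad\tfrac{212}3,\qquad74.\]
All of these are at most $74$, as required.

\emph{Case 2: some parts have sum $\kappa\in[15,21]$ and no subsum in $(\kappa-7,24-\kappa)$.} Expand $W$ into residue classes, and split $\mu$ separately for each modulus $r$. By Corollary \ref{heavy}, the measures $\mu-\mu^{(r)}$ contribute
\[ \la D^5N^{-1/10}+N/D\ll N^{37/45}.\]
For $\mu^{(r)}$ use Proposition \ref{typeII} (1), with $H_0=X^{(\kappa-7)/45}$ and $H_1=X^{(24-\kappa)/45}$. Since $\kappa\geq15$, we have $(r+H_0)M\la N^{38/45}$. The other three terms are $\la N^{e/45}$ with $e=74$, $53+\kappa$ and $74$. The total is therefore
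\[ \la\sum_{r\leq D}\frac1r\big(N^{83/45}\E_r(\mu)+N^{74/45}\big)^{1/2}\la N^{37/45},\]
by Cauchy--Schwarz and Lemma \ref{energy}.

In both cases the size conditions on $K$ and $M$ follow from $X\geq N^{4/5}$. This proves \eqref{goal}, and with it Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{second}}

We no longer assume GRH. Take $D=N^{1/6}$.

\subsection{Minor arcs}

\begin{lemma}\label{minor2}
Let $\mu$ be a positive measure of mass at most $1$ on $\{h>N^{1/3}\}$. Then
\[ \int|S_{\Lambda'}|\,d\mu\la N^{11/12}\E(\mu)^{1/2}+N^{5/6}.\]
\end{lemma}
\begin{proof}
Here $J_1(\mu)\ll N^{-1/3}$, so no clusters need be removed. Use Proposition \ref{decomp} with $\lambda=\frac13$, and Lemma \ref{typeI} for functions of the first kind. For the second kind apply Lemma \ref{comb2} and Proposition \ref{typeII} (2). If a single part lies in $[\frac16,\frac13]$, take $H_0=1$ and $H_1=K$, up to factors $N^{O(\eps)}$. If a subsum lies in $[\frac14,\frac13]$, take $H_0=H_1=X^{1/12}$. Either way, $B^2\la N^{11/6}\E(\mu)+N^{5/3}$.
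\end{proof}

\subsection{Major arcs}

\begin{lemma}\label{major2}
Let $\theta=\xi+\beta$, $q=\den(\xi)$, $T=1+N|\beta|$ and $Q=qT\leq N^{1/3}$. Then
\[ S_{\Lambda'}(\theta)=\Si_D(\xi)\hat v(\beta)+\tilde O\big(N^{7/8}Q^{-1/4}+N^{5/6}\big).\]
\end{lemma}
\begin{proof}
For primes $x\geq N^{4/5}$, write $W(x)e(\xi(x-1))=\sum_\chi A(\chi)\chi(x)$, the sum being over primitive characters. Then $A(1)=\Si_D(\xi)$. If $\chi$ has conductor $f$, put $f_1:=f/(f,q)$. We have $A(\chi)=0$ unless $f_1\leq D$, and we claim that
\begin{equation}\label{coef} A(\chi)\la q^{-1/2}f_1^{-1}.\end{equation}

The contribution of $w_r$ is a product of local means. Let $p^j$, $p^k$ and $p^e$ be the $p$-parts of $q$, $r$ and $f$. The local mean vanishes unless $e\leq\max(j,k)$, and it is always $O(p^{-k})$. If $k<j$ it is also $O(p^{-j/2})$: expand $u_{p,k}$ in additive characters and bound the Gauss sums. Summing absolute values over $k$, we get $1+O(1/p)$ if $e=j=0$, and $O((j+1)p^{-j/2-\max(e-j,0)})$ otherwise. This proves \eqref{coef}.

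In particular $\sum|A(\chi)|\la Dq^{1/2}\leq N^{1/3}$, so we may now replace $\Lambda'$ by $\Lambda$. Fix one piece $V(x/X)$ of $v$ and one dyadic range $E/2<f_1\leq E$, and put $Y:=QE^2\ll N^{2/3}$. The characters lie in the family $\mathcal F$ of Appendix \ref{zeros}, and $A(\chi)\la(T/Y)^{1/2}$. By the first and second derivative tests, the Mellin transform of $V(x/X)e(\beta x)$ at $\sigma+it$ is
\begin{equation}\label{mellin} \la X^\sigma(1+X|\beta|)^{-1/2}\leq X^{\sigma-1/2}(N/T)^{1/2}.\end{equation}
It is negligible for $|t|>TN^\eps$.

Suppose first that $Y>N^{1/3}$. Then $E>1$, so the characters are non-principal. Apply Vaughan's identity with both parameters $X^{1/3}$. The Type I terms with outer variable at most $X^{1/3}$ are negligible by Poisson summation, since $fT\leq N^{1/2}$ and $X^{2/3}\geq N^{8/15}$. The other terms are bilinear, with $MK\asymp X$ and $M,K\ll X^{2/3}$. By \eqref{mellin} and the large sieve \eqref{ls}, they contribute
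\[ \la(N/Y)^{1/2}(M+Y)^{1/2}(K+Y)^{1/2}\ll N^{1/2}\big(N/Y+N^{2/3}+Y\big)^{1/2},\]
which is $\ll N^{5/6}$.

Suppose now that $Y\leq N^{1/3}$, and use the explicit formula. The pole of $\zeta$ gives the main term. The trivial zeros at $0$ and the integrals on $\Re s=-\frac12$ contribute $\la Y$. By \eqref{mellin} and (Z), the non-trivial zeros contribute
\[ \la\max_{1/8\leq u\leq1/2}N^{1-u}Y^{-1/2}\mathcal N(u),\]
with $\mathcal N$ as in Lemma \ref{density}. For $u\geq\frac16$ this is $\la N^{5/6}(Y^3/N)^{u-1/6}\leq N^{5/6}$. For $\frac18\leq u\leq\frac16$, convexity gives $3u/(2-4u)\leq3u-\frac18$, and the bound is
\[ \la N^{7/8}Y^{-1/4}(Y^3/N)^{u-1/8}\leq N^{7/8}Q^{-1/4}.\qedhere\]
\end{proof}

\subsection{Completion of the proof}

We have $N^{7/8}Q^{-1/4}=(N/Q)^{1/4}(N^{5/6})^{3/4}$. So Lemma \ref{major2}, \eqref{positive} and Young's inequality give
\[ \Re S_{\Lambda'}(\theta)\geq\frac{N^{1-\eps}}{2h(\theta)}-\tilde O(N^{5/6})\qquad(h(\theta)\leq N^{1/3}).\]

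Let $\mu$ be admissible, and let $\alpha\geq\mu(\{0\})$ be the greatest mass of a closed arc of length $2/N$. Translates of $\mu$ are admissible, so we may centre this arc at $0$. Since $\E(\mu)\leq\alpha$ and $\int S_{\Lambda'}\,d\mu=0$, Lemma \ref{minor2} yields
\[ N\alpha\la N^{11/12}\alpha^{1/2}+N^{5/6}.\]
Thus $\alpha\la N^{-1/6}$, and Theorem \ref{second} follows from Lemma \ref{dual}.\qed

\part{Appendices}
\appendix

\section{Two combinatorial lemmas}

\begin{lemma}\label{comb}
Suppose that some parts in $(0,16]$ have sum $45$. Then either one part lies in $[8,13]$, or some collection of parts has sum $\kappa\in[15,21]$ and has no subsum in the open interval $(\kappa-7,24-\kappa)$.
\end{lemma}
\begin{proof}
Suppose not. Then no part lies in $[8,13]\cup[15,16]$. No subsum lies in $[15.5,21]$, since for such $\kappa$ the interval is empty. Call a part \emph{small} if it is at most $5.5$, \emph{medium} if it lies in $(5.5,8)$, and \emph{large} if it lies in $(13,15)$. Let $s$ be the sum of the small parts. A \emph{block} is a large part or a pair of medium parts.

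Adding small parts one at a time, we cannot jump over $[15.5,21]$. So $s<15.5$, and $u+s<15.5$ for every block of sum $u$. As $2\cdot15.5+8<45$, there are three disjoint blocks.

There is no further medium part $a$. If there were, each block would have $u+a>16.5$, hence $u+a>21$, and the total would exceed $63-2a>45$. Nor is there a further large part: we could exchange it for a pair of medium parts, unless all four parts were large, and $4\cdot13>45$. So the three blocks and the small parts account for everything. It follows that $45+2s<46.5$, that is $s<0.75$, and that the largest block has $u+s\geq15$.

For $\kappa\geq15$ the forbidden interval lies in $(8,9)$. A large part together with the small parts has no subsum there. So every large part $u$ has $u+s<15$. Hence the two largest medium parts $a\geq b$ satisfy $\kappa:=a+b+s\geq15$. Some subsum of $a$, $b$ and the small parts lies in $(\kappa-7,9)$. It omits $a$ or $b$, so $b<7$ and $a+b<15$.

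If there are only two medium parts, the total is less than $15+15+15$. If there are more, it is less than $15+14+15.5$. Both are contradictions.
\end{proof}

\begin{lemma}\label{comb2}
Suppose that some parts in $(0,\frac13]$ have sum $1$. Then one part lies in $[\frac16,\frac13]$, or some subsum lies in $[\frac14,\frac13]$.
\end{lemma}
\begin{proof}
Suppose not. Any two parts have sum less than $\frac13$, hence less than $\frac14$. This stays true on adding all the parts of size at most $\frac1{12}$. Since the total is $1$, at least nine parts exceed $\frac1{12}$. The three smallest of these have sum in $(\frac14,\frac13]$, a contradiction.
\end{proof}

\section{A zero-density estimate}\label{zeros}

The material here is of a standard type; see \cite[Chapters 7, 8 and 12]{topics}. We give the argument because we need a particular family. Let $\mathcal F$ consist of the primitive characters whose conductor $f$ has $f/(f,q)\leq E$. Let $T\geq1$, and suppose that $Y:=qE^2T\leq N$. Then $|\mathcal F|\leq qE^2$, and any two conductors have least common multiple at most $qE^2$. The fractions with these denominators are therefore $1/(qE^2)$-separated, and the large sieve with Gallagher's lemma gives
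\begin{equation}\label{ls} \sum_{\chi\in\mathcal F}\int_{|t|\leq TN^\eps}\Big|\sum_{n\asymp P}a_n\chi(n)n^{-it}\Big|^2dt\la(P+Y)\sum_n|a_n|^2.\end{equation}
The same holds with the integral replaced by a sum over $1$-separated points depending on $\chi$.

\begin{lemma}\label{density}
Let $\mathcal N(u)$ count the zeros of the $L(s,\chi)$, $\chi\in\mathcal F$, with $\Re s\geq1-u$ and $|\Im s|\leq TN^\eps$. Then $\mathcal N(u)\la Y^{3u}$ for $0\leq u\leq\frac12$, and $\mathcal N(u)\la Y^{3u/(2-4u)}$ for $0\leq u\leq\frac14$.
\end{lemma}
\begin{proof}
There are $\la Y$ zeros in all, so suppose that $u\leq\frac13$. Discard the zeros of $\zeta$ of height at most $\log^2N$. Multiply $L(s,\chi)$ by the partial sum of $1/L(s,\chi)$ of length $N^\eps$, obtaining $1+\sum_{n>N^\eps}a_n\chi(n)n^{-s}$. At a zero $\rho$, insert the weight $e^{-n/Z}$ and move the Mellin integral to the critical line. By (W),
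\[ \Big|\sum_{n>N^\eps}a_n\chi(n)n^{-\rho}e^{-n/Z}\Big|\geq\frac12,\qquad Z:=Y^{1/(3-6u)}N^{20\eps}.\]
Split the sum dyadically, and remove the dependence on $\Re\rho$ by Taylor expansion. We obtain a polynomial of length $N^\eps\leq P_1\la Y^{1/(3-6u)}$, with coefficients $N^{o(1)}$, which has modulus at least $P_1^{1-u}N^{-o(1)}$ at $J$ well-spaced pairs $(\chi,t)$, where $\mathcal N(u)\la J+1$. Any power of it with exponent $O(1/\eps)$ has the same property, with $P_1$ replaced by the corresponding power $P$.

If $u\geq\frac14$, choose the power so that $Y^{1/2}\leq P\la Y$. Then \eqref{ls} gives
\[ J\la YP^{2u-1}\leq Y^{1/2+u}\leq Y^{3u}.\]

If $u\leq\frac14$, use the Hal\'asz--Montgomery inequality. By the convexity bound on $\Re s=0$, a smooth sum of $\chi\overline{\chi'}(n)n^{i(t'-t)}$ over $n\asymp P$ is
\[ \la1_{\chi=\chi'}P(1+|t-t'|)^{-2}+Y^{1/2}.\]
Hence $JP^{2-2u}\la P(P+JY^{1/2})$. It follows that $J\la P^{2u}$ provided that $P\geq P_0:=Y^{1/(2-4u)}N^{C\eps}$, with $C$ large. Since $P_1\leq P_0^{2/3}$, some power $P$ lies in $[P_0,P_0^{3/2}]$. Thus $J\la Y^{3u/(2-4u)}\leq Y^{3u}$.
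\end{proof}

\end{document}
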